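\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\p{{\mathfrak p}}
\def\Tr{{\rm Tr}}
\def\SO{{\rm SO}}
\def\Disc{{\rm Disc}}
\def\Gal{{\rm Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent {\bf Proof: }}{$\Box$ \vspace{2 ex}}
\newenvironment{proofof}[1]{\noindent {\bf Proof of Theorem~\ref{#1}: }}{$\Box$ \vspace{2 ex}}

\title{On number fields having a given square root of the inverse different, and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
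Every number field $K$ has a largest fractional ideal $\A_K$ on which the trace form is integral. It is the square root of the inverse different when that exists. Like the shape of a cubic field, it has a determinant that ignores the primes whose inertia group is generated by a three-cycle. We ask which lattices arise in this way, and prove a local-global principle in every degree $n\geq6$. A genus contains some $\A_K$ if and only if there is no local obstruction, and the same holds for an individual indefinite lattice. The main step is to show that Hilbert reciprocity is the only obstruction to the existence of a field of degree $n$ with given quadratic resolvent, given completions at finitely many places, and only three-cycle inertia elsewhere.

For definite lattices of large rank with a marked vector, we reach every class in the genus. This is unconditional for orders, and follows from the $abc$ conjecture for maximal orders. In particular, every positive definite even unimodular lattice is a square root of the inverse different of an order in infinitely many totally real $A_n$-fields.
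\end{abstract}

\tableofcontents

\section{Introduction}

A cubic field of discriminant $df^2$, with $d$ fundamental, has a lattice shape of discriminant $-3d$ or $-d/3$. Thus the shape stays in a finite set while $f$ grows. Bhargava and Shnidman \cite{BS} proved that every shape allowed by the local conditions occurs for infinitely many fields, and that the shapes of a given discriminant occur equally often. In this article we treat the existence part of their theorem in higher degree.

In degree $n>3$, a prime with three-cycle inertia does contribute to the discriminant of the shape. However, there is a closely related lattice that ignores such primes in every degree. Let $K$ be an \'etale algebra over $\Q$ or over a $p$-adic field, with different $\prod\p^{d_\p}$, and put
\[ \A_K=\prod_\p\p^{-\lfloor d_\p/2\rfloor},\qquad \langle x,y\rangle=\Tr(xy). \]
This is the largest fractional ideal of $K$ on which the trace form is integral. It is unimodular at every prime whose inertia group has odd order. If the different is a square, then $\A_K$ is the \emph{square root of the inverse different}. For a cubic field as above, its determinant is $d$ up to powers of $2$ and $3$.

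By a \emph{lattice} we mean a free $\Z$-module with a nondegenerate integer-valued symmetric bilinear form. We prove:

\begin{theorem}\label{genus}
Let $\Lambda$ be a lattice of rank $n\geq6$ with at most $n/2$ negative eigenvalues. Suppose that for each prime $p$ there is an \'etale $\Q_p$-algebra $K_p$ with $\Lambda\otimes\Z_p\cong\A_{K_p}$. Then there are infinitely many number fields $K$ of degree $n$, with Galois group $A_n$ or $S_n$, such that $\A_K$ lies in the genus of $\Lambda$. If $\Lambda$ is indefinite, then $\A_K\cong\Lambda$ for these fields.
\end{theorem}

The hypotheses are clearly necessary. For odd determinant they take a simple form.

\begin{theorem}\label{explicit}
Let $\Lambda$ be a lattice of rank $n\geq7$ and odd determinant. Then the genus of $\Lambda$ contains $\A_K$ for some number field $K$ if and only if $\Lambda$ has at most $n/2$ negative eigenvalues, and the group $\Lambda^*/\Lambda$ has squarefree exponent and can be generated by at most $n/2$ elements. If $\Lambda$ is indefinite, these conditions decide whether $\Lambda$ itself is isometric to some $\A_K$.
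\end{theorem}

To prove Theorem~\ref{genus} one must construct fields subject to a condition at every prime. We do this over any number field $k$. For an \'etale algebra $K_v$ over a completion $k_v$, let $\epsilon(K_v)=\prod_{i<j}(a_i,a_j)_v\in\{\pm1\}$ be the Hasse invariant of its trace form $\langle a_1,\dots,a_n\rangle$.

\begin{theorem}\label{main}
Let $n\geq6$ and $d\in k^\times/k^{\times2}$. Let $S$ be a finite set of places of $k$ containing the archimedean places, the places above $2$, and the places where $d$ has odd valuation. For $v\in S$, let $K_v$ be an \'etale $k_v$-algebra of degree $n$ and discriminant $d$. Then the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is a field extension $K/k$ of degree $n$ and discriminant class $d$ such that $K\otimes k_v\cong K_v$ for $v\in S$, and such that the inertia group at each $v\notin S$ is trivial or generated by a three-cycle.
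\item[{\rm(b)}] $\prod_{v\in S}\epsilon(K_v)=1$.
\end{itemize}
When they hold, there are infinitely many such $K$ whose Galois group contains $A_n$.
\end{theorem}

Over $\Q$, the fields that we construct have discriminant $Df^2$, where $D$ is fixed by the $K_v$ and $f$ is squarefree. They are the analogues in degree $n$ of the cubic fields with a given quadratic resolvent. Condition (b) comes from the double cover of $A_n$ \cite{Se84}. Loughran and Santens \cite{LS} conjecture that Brauer classes of this kind account for all failures of independence in the Malle--Bhargava heuristics. Theorem~\ref{main} proves the existence statement that their heuristics predict for three-cycles.

A definite genus has many classes, and the closest analogue of \cite{BS} is the assertion that all of them occur. Here one must remember the vector $1\in\A_K$, which has norm $n$, just as the shape remembers $1$ through its orthogonal complement. For an order $\O$, we write $\O^*$ for its dual under the trace form.

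\begin{theorem}\label{definite}
Let $\Lambda$ be a positive definite lattice of rank $n\geq13$, or a positive definite unimodular lattice of rank $n\geq7$, and let $u\in\Lambda$. Suppose that for each prime $p$ there is an \'etale $\Q_p$-algebra $K_p$ with $(\Lambda\otimes\Z_p,u)\cong(\A_{K_p},1)$.
\begin{itemize}
\item[{\rm(a)}] Infinitely many totally real fields $K$ of degree $n$, with Galois group $A_n$ or $S_n$, contain an order $\O$ and an invertible $\O$-ideal $\mathfrak a\ni1$ such that $\mathfrak a^2=\O^*$ and $(\mathfrak a,1)\cong(\Lambda,u)$.
\item[{\rm(b)}] If the $abc$ conjecture holds, then $\O$ can be taken to be maximal, so that $(\A_K,1)\cong(\Lambda,u)$.
\end{itemize}
\end{theorem}

For even unimodular lattices, we show that a suitable vector $u$ always exists.

\begin{theorem}\label{even}
Every positive definite even unimodular lattice, of any rank $n>0$, is isometric to an invertible square root of the inverse different of an order in infinitely many totally real $A_n$-fields. If the $abc$ conjecture holds, then it is isometric to $\A_K$ for infinitely many totally real $A_n$-fields $K$.
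\end{theorem}

This applies, for example, to the Leech lattice. Our results fall short of those of \cite{BS} in two ways. We prove no asymptotic formula, and so no equidistribution. Also, the passage to maximal orders in Theorems~\ref{definite} and~\ref{even} is conditional, because it needs squarefree values of a polynomial of large degree. Theorems~\ref{genus}--\ref{main} are unconditional.

Our method replaces the action of $\SO_Q$ in \cite{BS} by pencils of self-adjoint operators. Let $X$ be multiplication by a generator of $K$. There is a skew-adjoint operator $Y$ such that $XY-YX+1$ has rank one, and the operators $X+t\,g(Y^2)$ satisfy the same equation. We show that they generate algebras with a constant trace form and only three-cycle monodromy. At $t=\infty$ the algebra degenerates to a quadratic extension of an algebra of half the degree. We solve the global problem among these degenerate algebras by class field theory, at the cost of some unwanted ramification. A single pencil then removes this ramification and restores the prescribed completions. In the definite case, specializing close to a branch point replaces the lattice by a Kneser neighbor. Only a few neighbors are available at each prime, but we show that using many primes together reaches the whole genus.

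The rank one equation is that of the Calogero--Moser system; its flows and the symmetry between $X$ and $Y$ are classical \cite{KKS,Wi}. For odd $n$, pencils with three-cycle monodromy were discovered by Mestre \cite{Me}, and the invariants of covers with odd ramification were studied by Serre \cite{Se90}. Mestre's pencil is the one obtained when $g(Y^2)$ is the projection onto the kernel of $Y$. A modification of the matrix $Y$ was used very recently to solve Noether's problem for $A_n$ \cite{No}; see also Scavia \cite{Sc} for $n=6,7$. That result gives $A_n$-fields with prescribed completions at finitely many places, but it does not restrict their ramification elsewhere.

The square root of the inverse different has mostly been studied for Galois extensions of odd degree, starting with Erez \cite{Er}. The rational quadratic forms that are trace forms of number fields are known \cite{EK}. For lattices attached to ideals and twisted trace forms, see Bayer-Fluckiger \cite{Ba}, and for the case of root lattices see \cite{PZ,HH}.

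\section{Preliminaries}

In this section $F$ is a field of characteristic zero. We write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and we call an operator \emph{simple} if its eigenvalues over $\bar F$ are distinct.

\subsection{Calogero--Moser pairs}

Let $V$ be a nondegenerate quadratic space of dimension $n$ over $F$, let $e\in V$, and put $J(x)=\langle x,e\rangle e$. A \emph{pair} on $V$ consists of a self-adjoint operator $X$ and a skew-adjoint operator $Y$ such that
\begin{equation}\label{cm} XY-YX=J-1. \end{equation}
Multiplying by $X^j$ and taking traces gives
\begin{equation}\label{tr} \langle e,X^je\rangle=\Tr(X^j)\qquad(j\geq0). \end{equation}
If $(X,Y)$ is a pair, then so is $(X+g(Y^2),Y)$ for every polynomial $g$. We can describe pairs by diagonalizing either operator.

\begin{lemma}\label{xside}
Let $(X,Y)$ be a pair with $X$ simple. Then $\phi(X)\mapsto\phi(X)e$ is an isometry from the \'etale algebra $F[X]$, with its trace form, onto $V$. In the basis of primitive idempotents over $\bar F$, we have
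\[ X={\rm diag}(a_1,\dots,a_n),\qquad Y_{ij}=\frac1{a_i-a_j}\quad(i\neq j),\qquad Y_{ii}=0. \]
Conversely, if $a$ generates an \'etale $F$-algebra $K$, these formulas define a pair on $K$ with $e=1$.
\end{lemma}

\begin{proof}
The map preserves the forms by (\ref{tr}), so it is bijective. The idempotents form an orthonormal basis in which all entries of $J$ are $1$. Thus (\ref{cm}) says that $(a_i-a_j)Y_{ij}=1$ for $i\neq j$, and skewness gives $Y_{ii}=0$. In the converse, $Y$ commutes with the Galois action and so is defined over $F$.
\end{proof}

We always use this isometry to identify $F[X]$ with $V$.

Now let $E$ be an \'etale algebra of degree $m$, generated by an invertible element $\beta$. Put $B=F^\varepsilon\times E[y]/(y^2+\beta)$, with $y=0$ in the first factor. Give $B$ the involution $\bar y=-y$ and the form $\Tr(x\bar x')$, and take $e=1$.

\begin{lemma}\label{yside}
For $q\in F^\varepsilon\times E$, the formulas
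\begin{equation}\label{lax}
Y={\rm diag}(y_1,\dots,y_n),\qquad X_{ij}=\frac1{y_j-y_i}\quad(i\neq j),\qquad X_{ii}=q_i
\end{equation}
in the basis of idempotents define a pair on $B$. Conversely, every pair with $Y$ simple has matrices $(\ref{lax})$ in some basis over $\bar F$, with $q_i=q_j$ whenever $y_i=-y_j$.
\end{lemma}

\begin{proof}
Write $y_{\bar\imath}=-y_i$. The adjoint of a matrix $(M_{ij})$ is $(M_{\bar\jmath\,\bar\imath})$, and all entries of $J$ are $1$. This gives the first claim. For the converse, diagonalize $Y$. By (\ref{cm}) the rank one matrix $J$ has diagonal entries $1$, so after rescaling the basis all its entries are $1$. This gives (\ref{lax}). Finally, $q_i$ is the trace of $X$ against the $i$th eigenprojection of $Y$, and the adjoint of this projection is the $\bar\imath$th one. Hence $q_i=q_{\bar\imath}$.
\end{proof}

\begin{example}\label{four}
{\em Let $y=(a,-a,b,-b)$ and $q=(s,s,-s,-s)$. Put $A=(2a)^{-2}$, $B=(2b)^{-2}$, $C=(a-b)^{-2}$ and $D=(a+b)^{-2}$. Then the characteristic polynomial of $X$ is
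\begin{equation}\label{quartic}
(x^2-s^2+C)^2+(A+B+2D)x^2+2(A-B)sx+(A+B-2D)s^2+AB+D^2.
\end{equation}
For $(a,b)=(1,\sqrt{-1})$ this is $(x^2-s^2)^2+sx-\frac9{16}$, with discriminant $-(16s^4-\frac{27}4)^2$. Similarly, for $y=(1,-1,0)$ and $q=(0,0,s)$ we get $x^3-sx^2+\frac94x-\frac s4$, with discriminant $-(s^2-\frac{27}4)^2$.}
\end{example}

\subsection{Pencils and their limits}

We use the following standard form of first order perturbation theory.

\begin{lemma}\label{perturb}
Let $X$ and $Z$ be operators over $F$, with $Z$ semisimple. For each eigenvalue $\lambda$ of $Z$, let $X_\lambda$ be the diagonal block of $X$ on the $\lambda$-eigenspace.
\begin{itemize}
\item[{\rm(a)}] The operator $X+tZ$ is conjugate, by a matrix $1+O(1/t)$, to a block diagonal matrix with blocks $t\lambda+X_\lambda+O(1/t)$.
\item[{\rm(b)}] Suppose that all $X_\lambda$ are simple. Then the cover of the $t$-line defined by the characteristic polynomial of $X+tZ$ is unramified at $\infty$, and the eigenprojections are regular there. Its fiber at $\infty$ is the Galois set of all $(\lambda,\nu)$ with $\nu$ an eigenvalue of $X_\lambda$. If $F$ is a local field and $|t|$ is large, then $F[X+tZ]$ is the \'etale algebra attached to this set.
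\end{itemize}
\end{lemma}

\begin{proof}
Lift the eigenprojections $P_\lambda$ of $Z$ to projections $P_\lambda(t)$ commuting with $Z+X/t$, and conjugate by $\sum P_\lambda(t)P_\lambda$. This gives (a), because a commutator with $Z$ has zero diagonal blocks. In (b), Hensel's lemma diagonalizes each block over $\bar F[[1/t]]$, with eigenvalues $t\lambda+\nu+O(1/t)$. Over a local field, the fibers of an \'etale cover are locally constant.
\end{proof}

For an \'etale algebra $E$ of degree $m$ and $\beta\in E^\times$, put
\[ K(E,\beta)=F^\varepsilon\times E[\sqrt\beta\,]. \]
Its discriminant class is $N_{E/F}(\beta)$. Let $(X,Y)$ be a pair with $Y$ simple, and let $Z=g(Y^2)$, where $g$ is injective on the eigenvalues of $Y^2$. By (\ref{lax}), the block of $X$ belonging to $\pm y_i\neq0$ has the two distinct eigenvalues $q_i\pm\sqrt{-1}/(2y_i)$. So Lemma~\ref{perturb}(b) applies, and
\begin{equation}\label{limit}
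\mbox{the fiber of $X+t\,g(Y^2)$ at $t=\infty$ is $K(E,\beta)$,}
\end{equation}
where $E=F[\beta]$ and the conjugates of $\beta$ are the nonzero eigenvalues of $-Y^2$.

\section{On pencils having three-cycle monodromy}

\subsection{The branch points}

Given a pair and a polynomial $g$, put $X_t=X+t\,g(Y^2)$. Let $f(x,t)$ be its characteristic polynomial, and let
\[ R(t)=\det(e,X_te,\dots,X_t^{n-1}e). \]
By (\ref{tr}), the discriminant of $f(x,t)$ is a nonzero constant times $R(t)^2$. We call the pencil $X_t$ \emph{good} if $X$ and $Y$ are simple, $g$ is injective on the eigenvalues of $Y^2$, and $R$ has no repeated roots.

\begin{proposition}\label{generic}
Let $K$ be an \'etale $F$-algebra of degree $n\geq3$. For $(a,g)$ in a nonempty Zariski open subset of $K\times\{g:\deg g<n\}$, the pair attached to $a$ by Lemma~$\ref{xside}$ and the polynomial $g$ define a good pencil.
\end{proposition}

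\begin{proof}
Let $n_j\in\{1,2\}$ be the dimensions of the eigenspaces of $Y^2$. When $Y$ is simple and $g$ separates these eigenspaces, Lemma~\ref{perturb} shows that $\deg R=\sum_{j<l}n_jn_l$. So goodness is an open condition, and it suffices to find one good pencil over $\C$.

We use (\ref{lax}). Consider the submatrix of $X$ on the $j$th and $l$th eigenspaces. Its discriminant is a polynomial in the difference of the two values of $q$. By Example~\ref{four}, for general $y$ this polynomial has $n_jn_l$ distinct roots, for all $j<l$. Fix such a $y$.

Choose lines $c_j+\gamma_jt$ of distinct slopes such that the points $t_{jl}$ where two of them agree are all distinct. Take $q=Tc_j+t\gamma_j$ on the $j$th eigenspace, and put $t=Tt_{jl}+s$. As $T\to\infty$, Lemma~\ref{perturb}(a) shows that the discriminant, divided by a power of $T$, tends to a nonzero multiple of the discriminant of the $(j,l)$ submatrix. The convergence is locally uniform in $s$. So for large $T$, the polynomial $R$ has $n_jn_l$ distinct roots at bounded distance from each $Tt_{jl}$. This accounts for $\deg R$ distinct roots. Finally, translate $t$ so that $X_0$ is simple.
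\end{proof}

\begin{lemma}\label{triple}
Let $b$ be a root of $R$ for a good pencil. Then $f(x,b)$ has one triple root $c$, its other roots are simple, and $\frac{\partial f}{\partial t}(c,b)\neq0$.
\end{lemma}

\begin{proof}
Suppose that an eigenvalue $c$ of $X_b$ has multiplicity exactly two. Its generalized eigenspace is a nondegenerate plane. Let $X'$ and $Y'$ be the blocks of $X_b-c$ and $Y$ on this plane. As $X'$ is nilpotent and self-adjoint, it is a multiple of $x\mapsto\langle x,w\rangle w$ for an isotropic vector $w$. As $Y'$ is skew, it preserves the line of $w$. Hence $X'Y'-Y'X'$ is nilpotent. But by (\ref{cm}) it differs from $-1$ by an operator of rank at most one, which is a contradiction.

So every repeated root has multiplicity $\mu\geq3$. Suppose that the curve $f=0$ has $r$ branches and delta invariant $\delta\geq r-1$ at the corresponding point. This point contributes $2\delta+\mu-r$ to the order of the discriminant at $b$. The total order is $2$. So there is exactly one such point, and it has $\mu=3$, $r=1$ and $\delta=0$.
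\end{proof}

\subsection{The integral structure of the fibers}

Now fix a good pencil over a number field $k$, and an $\O_k$-lattice $\Lambda$ spanning $V$. For almost all places $v$, the completion $\Lambda_v$ is self-dual, contains $e$, and is stable under $X$ and $g(Y^2)$. Also $6$ is a unit, $R$ has unit leading coefficient and unit discriminant, and Lemma~\ref{triple} remains true modulo $v$.

Let $b$ be a root of $R$. Let $\mathfrak o$ be either the field $k(b)$, or the ring $\O_v$ for a place $v$ as above with $b\in k_v$. Put $\tau=t-b$ and $z=x-c$. Over $\mathfrak o[[\tau]]$, Hensel's lemma factors $f$ into a polynomial of unit discriminant and a cubic
\begin{equation}\label{cubic}
z^3+\tau(c_2z^2+c_1z+c_0),\qquad c_0\mbox{ a unit}.
\end{equation}
Accordingly $\Lambda\otimes\mathfrak o[[\tau]]$ is an orthogonal sum $\Lambda'\oplus\Lambda''$, with $\Lambda'$ of rank $3$. Write $e=e'+e''$. The second summand is the \'etale order generated by $X_t$, since that order is already self-dual.

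The ring defined by (\ref{cubic}) is $\mathfrak o[[z]]$. In it $\tau$ is a unit times $z^3$, and the different is $(z^2)$. The module $\Lambda'$ is free over $\mathfrak o[[\tau]]$, so it is Cohen--Macaulay over the regular ring $\mathfrak o[[z]]$, and hence free of rank one. Being self-dual, it is the ideal $z^{-1}\mathfrak o[[z]]$. Thus
\begin{equation}\label{basis}
\Lambda'\mbox{ has a basis }\ \omega,\quad z\omega=e',\quad z^2\omega.
\end{equation}

Setting $\tau=0$, we see that the $c$-eigenspace of $X_b$ is a line, spanned by $\ell_b=z^2\omega$. Since $z$ is self-adjoint and $z^3\omega=0$ there, $\ell_b$ is isotropic and orthogonal to $e$. Choose an isotropic vector $\ell'_b\in e^\perp$ over $k(b)$ with $\langle\ell_b,\ell'_b\rangle=1$. Let $\mu_b(s)\in\SO(e^\perp)$ multiply $\ell_b$ by $s^{-1}$ and $\ell'_b$ by $s$, and fix their orthogonal complement in $V$.

\begin{proposition}\label{fibers}
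There is a finite set $\Sigma$ of places of $k$ with the following property. Let $v\notin\Sigma$ have uniformizer $\pi$, let $t\in k_v$ with $R(t)\neq0$, and let $K_t=k_v[X_t]$.
\begin{itemize}
\item[{\rm(a)}] The inertia group of $K_t$ is trivial or generated by a three-cycle. It is nontrivial if $v(R(t))=1$.
\item[{\rm(b)}] If $t\in\O_v$, then $\Lambda_v$ is a self-dual principal ideal of the order $\O_v[X_t]$. If moreover $v(R(t))\leq1$, then this order is maximal and $\A_{K_t}=\Lambda_v$.
\item[{\rm(c)}] If $v(t-b)=3j>0$ for a root $b\in k_v$ of $R$, then $\A_{K_t}=\mu_b(\pi^j)\Lambda_v$.
\end{itemize}
\end{proposition}

\begin{proof}
The cover $f=0$ is unramified away from the roots of $R$, including at $\infty$. So for almost all $v$, the algebra $K_t$ is unramified unless $t$ is congruent to a root $b\in\O_v$ of $R$. If $t\in\O_v$ and $R(t)$ is a unit, then $\Lambda_v=\O_v[X_t]$ is the maximal order.

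Otherwise we specialize (\ref{cubic}) and (\ref{basis}) at $\tau=t-b$, which has valuation $v(R(t))$. The element $z/\tau^{1/3}$ satisfies a cubic with separable reduction, which gives (a). The first part of (b) follows from (\ref{basis}), and (\ref{cubic}) is Eisenstein if $v(\tau)=1$.

In (c), the unit $z/\pi^j$ generates the maximal order of the cubic factor, which is unramified. So $\A_{K_t}$ is spanned by $\Lambda''$ together with $\pi^j\omega$, $z\omega$ and $\pi^{-j}z^2\omega$. Now $z^2\omega$ is congruent modulo $\pi^{3j}$ to a unit multiple of $\ell_b$. Hence
\[ \A_{K_t}=\{x\in\Lambda_v:\langle x,\ell_b\rangle\in\pi^j\O_v\}+\pi^{-j}\O_v\ell_b=\mu_b(\pi^j)\Lambda_v, \]
for all $v$ at which $\ell_b$ and $\ell_b'$ lie in $\Lambda_v$.
\end{proof}

\section{On number fields having only three-cycle inertia}

In this section we prove Theorem~\ref{main}.

\subsection{Linked algebras over local fields}

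Let $F$ be a local field of characteristic zero. We say that two \'etale $F$-algebras of degree $n$ are \emph{linked} if they are isomorphic to $F[X]$ and $F[X+g(Y^2)]$ for some pair $(X,Y)$ and some polynomial $g$. This relation is reflexive and symmetric. By Lemma~\ref{xside}, linked algebras have isometric trace forms.

\begin{lemma}\label{links}
{\rm(a)} Every \'etale $F$-algebra of degree $n\geq3$ is linked to some $K(E,\beta)$ with $E=F[\beta]$.

{\rm(b)} Let $F$ be nonarchimedean, of residue characteristic different from $2$ and $7$. Let $E'/F$ be a ramified quadratic extension, and let $K''=K(E'',\beta'')$ be unramified. Then $E'[\sqrt{-1}\,]\times K''$ is linked to an unramified algebra.
\end{lemma}

\begin{proof}
For (a), choose a generator with $Y$ simple by Proposition~\ref{generic}, and apply (\ref{limit}) to $X+tY^2$ with $|t|$ large.

For (b), write $E'=F(\varpi)$ with $\varpi^2=\pi$ a uniformizer. Apply Lemma~\ref{yside} to $E'$, with $\beta'=-(1+\varpi)^2$ and $q'=1/(2\varpi)$. This is Example~\ref{four} with $a,b=1\pm\varpi$ and $s=1/(2\varpi)$. We have
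\[ s^2=C=\frac1{4\pi},\qquad D=\frac14,\qquad A-B=\frac{-\varpi}{(1-\pi)^2},\qquad A+B-2D=\frac{3\pi-\pi^2}{2(1-\pi)^2}. \]
So the polynomial (\ref{quartic}) is integral, and it reduces to $x^4+x^2-x+\frac12$. This has discriminant $49$. Hence (\ref{quartic}) defines an unramified quartic algebra $U$.

Multiply $\beta''$ by a square so that $(\beta',\beta'')$ generates $E'\times E''$. By (\ref{limit}) there is a $q''$ such that the operator (\ref{lax}) for $(E'',\beta'',q'')$ generates $K''$. Now apply Lemma~\ref{yside} to $E'\times E''$ with $q=(q',q''+T)$. By Lemma~\ref{perturb}(b), the resulting operator generates $U\times K''$ when $|T|$ is large. By (\ref{limit}) again, this algebra is linked to $K(E'\times E'',(\beta',\beta''))\cong E'[\sqrt{-1}\,]\times K''$.
\end{proof}

\subsection{An imprimitive solution}

We first solve the problem of Theorem~\ref{main} up to linkage. We need a lemma on Galois cohomology. Let $E/k$ have degree $m\geq3$, and suppose that its Galois group over $k'=k(\sqrt{-1})$ is $S_m$. Let $M\subset\F_2^m$ be the Galois module of vectors of even weight. Its dual is $M'=\F_2^m/(1,\dots,1)$. By Kummer theory, $H^1(k,M)$ maps onto the group of classes in $E^\times/E^{\times2}$ with square norm. The same holds over each $k_v$.

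\begin{lemma}\label{pt}
Let $T$ be a finite set of places containing those that are archimedean, above $2$, or ramified in $E$. Let $\xi_v\in H^1(k_v,M)$ be given for $v\in T$. Then there are a place $w\notin T$ and a class $\xi\in H^1(k,M)$ such that:
\begin{itemize}
\item $\xi$ restricts to $\xi_v$ for $v\in T$, and is unramified outside $T\cup\{w\}$;
\item $-1$ is a square in $k_w$, and $E\otimes k_w=k_w\times k_w\times E''$;
\item the image of $\xi$ in $(E\otimes k_w)^\times$ modulo squares has odd valuation exactly in the first two factors.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H\subset H^1(k,M')$ be the finite group of classes unramified outside $T$. Let $\mathcal G\subset\Gal(\bar k/k')$ be the stabilizer of the indices $1$ and $2$. Then $(\sigma,c)\mapsto c(\sigma)_1+c(\sigma)_2$ is a bilinear pairing $\mathcal G\times H\to\F_2$. We claim that no nonzero $c$ pairs trivially with all of $\mathcal G$.

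Suppose that the cocycle $c$ does. By conjugation, $c(\sigma)_j=c(\sigma)_l$ whenever $\sigma\in\Gal(\bar k/k')$ fixes $j$ and $l$. So the restriction of $c$ to $k'$ factors through $S_m$. Moreover, for $s_j=(j\ \,j{+}1)$, the element $c(s_j)$ has a representative supported on $\{j,j+1\}$. Since $s_j^2=1$ and $m\geq3$, its two entries are equal, say to $x_j$. Choose $z\in\F_2^m$ with $z_j+z_{j+1}=x_j$ for all $j$. Then $c(s_j)=s_jz-z$, so $c$ becomes trivial over $k'$. As $M'$ has no nonzero $S_m$-invariants, restriction to $k'$ is injective on $H^1$. This proves the claim.

Hence some $\sigma\in\mathcal G$ induces the functional $c\mapsto\sum_{v\in T}\langle\xi_v,c\rangle_v$ on $H$, where $\langle\ ,\ \rangle_v$ is the local Tate pairing. By Chebotarev's theorem we may take $\sigma$ to be a Frobenius element at a place $w\notin T$. Let $\xi_w$ be the class of a uniformizer at $w$, pushed forward along the inclusion $\F_2\cdot(1,1,0,\dots,0)\subset M$. Then $\langle\xi_w,c\rangle_w=c(\sigma)_1+c(\sigma)_2$ for $c\in H$. So the family $(\xi_v)_{v\in T\cup\{w\}}$ is orthogonal to $H$.

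Outside $T$, the unramified subgroups for $M$ and $M'$ are exact annihilators of each other. The Poitou--Tate sequence \cite[(8.6.10)]{NSW} therefore gives a global class that equals $\xi_v$ on $T$, differs from $\xi_w$ by an unramified class, and is unramified elsewhere.
\end{proof}

\begin{proposition}\label{imprimitive}
In the setting of Theorem~$\ref{main}$, assume {\rm(b)}. Then there is an \'etale $k$-algebra $L$ of degree $n$ and discriminant $d$ such that $L\otimes k_v$ is linked to $K_v$ for $v\in S$, and to an unramified algebra for $v\notin S$.
\end{proposition}

\begin{proof}
We may add any place to $S$, taking $K_v$ to be unramified of discriminant $d$. This does not affect (b). First add the places above $7$. For $v\in S$, choose $(E_v,\beta_v)$ by Lemma~\ref{links}(a), so that $K_v$ is linked to $K(E_v,\beta_v)$. Then $N(\beta_v)\in d\,k_v^{\times2}$.

Next, for each cycle type in $S_m$, add a place $v$ where $-1$ and $d$ are squares. At this place let $E_v$ be unramified of that type, let $\beta_v$ be a square that generates $E_v$, and put $K_v=K(E_v,\beta_v)$.

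\vspace{.1in}\noindent{\bf Step 1: the field $E$.}
By weak approximation there is a monic $h_0\in k[x]$ of degree $m$ that is close to the characteristic polynomial of $\beta_v$ for all $v\in S$, with $(-1)^mh_0(0)\in d\,k^{\times2}$. Let $h_1$ be a general monic polynomial of degree $m$ that splits over $k$ and has $h_1(0)=h_0(0)$. Such polynomials are Zariski dense among those with this constant term.

View $h_0$ and $h_1$ as binary forms of degree $m$. Having fewer than $m-1$ distinct roots is a condition of codimension two, so no member of the pencil that they span satisfies it. The same is then true modulo $v$, outside a finite set of places. Choose a monic member $h$ of the pencil that is close to $h_0$ on $S$, and close to $h_1$ at the exceptional places outside $S$.

Let $E=k[\beta_0]=k[x]/(h)$. Then $N(\beta_0)\in d\,k^{\times2}$, and for $v\in S$ we have $E\otimes k_v\cong E_v$ with $\beta_0/\beta_v$ a square. The Galois group of $E$ over $k'$ meets every conjugacy class of $S_m$, so it is $S_m$. Let $S'$ be the set of places outside $S$ that ramify in $E$. For $v\in S'$ we have $E\otimes k_v=E'\times E''$, where $E'$ is ramified quadratic and $E''$ is unramified of degree $m-2\geq1$.

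\vspace{.1in}\noindent{\bf Step 2: the element $\beta$.}
Let $T$ consist of $S$, $S'$ and the places where $\beta_0$ is not a unit. The norm on units is surjective for unramified algebras. So for $v\in S'$ we may put $\beta_v=(-1,\beta'')$, with $\beta''$ a unit whose norm is in the class $d$. For $v\in T\setminus(S\cup S')$, let $\beta_v$ be any unit with norm in the class $d$.

Apply Lemma~\ref{pt} to classes $\xi_v$ lifting $\beta_v/\beta_0$. Let $\beta$ be the product of $\beta_0$ with a representative of the image of $\xi$, and let $L=K(E,\beta)$. Then $L$ has discriminant $d$, and it has the required property on $S$. It has the required property on $S'$ by Lemma~\ref{links}(b). It is unramified outside $S\cup S'\cup\{w\}$.

\vspace{.1in}\noindent{\bf Step 3: the place $w$.}
We have
\[ L\otimes k_w=k_w(\sqrt{\pi_1})\times k_w(\sqrt{\pi_2})\times K(E'',\beta''), \]
where $\pi_1,\pi_2$ are uniformizers and the last factor is unramified. The trace form is the sum of $\langle2\pi_1,2\pi_2\rangle$ and a unimodular form. So its Hasse invariant is $(2\pi_1,-\pi_1\pi_2)_w$.

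The Hasse invariants of $L$ outside $S\cup\{w\}$ are trivial, since linked algebras have the same trace form. Their product over $S$ is trivial by (b). By Hilbert reciprocity, the invariant at $w$ is trivial too. Hence $-\pi_1\pi_2$ is a square. Since $-1$ is a square in $k_w$, the product of the first two factors is isomorphic to $E'[\sqrt{-1}\,]$ with $E'=k_w(\sqrt{\pi_1})$. So Lemma~\ref{links}(b) applies at $w$ as well.
\end{proof}

\subsection{Deformation to a primitive field}

\begin{proofof}{main}
Assume (a). For $v\notin S$, the inertia group has odd order, so the different of $K\otimes k_v$ is a square by Hilbert's formula. Thus the trace form has a self-dual lattice at $v$, and its Hasse invariant is trivial. Now (b) is Hilbert reciprocity.

Assume (b). For each even cycle type in $S_n$, add to $S$ a place where $d$ is a square, with $K_v$ unramified of that type. A subgroup of $S_n$ containing all even cycle types is transitive: it contains an $n$-cycle if $n$ is odd, and elements of types $(n-1,1)$ and $(n-2,2)$ if $n$ is even. It contains a cycle of prime length greater than $n/2$, so it is primitive. It contains a three-cycle, so it contains $A_n$ by Jordan's theorem. Hence any algebra with these completions is a field whose Galois group contains $A_n$.

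Take $L$ from Proposition~\ref{imprimitive}, and let $S_1$ be the union of $S$ and the places that ramify in $L$. For $v\in S_1\setminus S$, let $K_v$ be an unramified algebra linked to $L\otimes k_v$. By Lemma~\ref{xside}, for each $v\in S_1$ there are a generator $a_v$ of $L\otimes k_v$ and a polynomial $g_v$, of degree less than $n$, whose pencil has fiber $K_v$ at $t=1$.

By weak approximation and Proposition~\ref{generic}, choose $(a,g)$ over $k$, close to all the $(a_v,g_v)$, whose pencil is good. Its fiber at $t=0$ is $L$, and its fiber at $t=1$ has completions $K_v$ for $v\in S_1$. Let $\Sigma$ be as in Proposition~\ref{fibers}. Choose $t\in k$ close to $1$ at the places of $S_1$, and close to $0$ at the places of $\Sigma\setminus S_1$. Then $K=k[X_t]$ has the same trace form as $L$, so it has discriminant $d$. It has the prescribed completions on $S$, and it is unramified at the other places of $S_1\cup\Sigma$. At all remaining places, Proposition~\ref{fibers}(a) applies.

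Given finitely many such fields, choose a new place that splits completely in all of them, and prescribe there an unramified algebra with a three-cycle as Frobenius. This produces another field.
\end{proofof}

\section{On number fields having a given lattice}

From now on $k=\Q$, and we write $\Lambda_p=\Lambda\otimes\Z_p$. For the theory of quadratic forms we refer to \cite{OM} and \cite[Chapter~15]{CS}.

\subsection{The genus}

For an \'etale $\Q_p$-algebra $K$ of degree $n$, we have $\A_K^*/\A_K\cong\prod\O_K/\p$, where the product is over the $\p$ with $d_\p$ odd. Each such $\p$ is ramified. Therefore
\begin{equation}\label{elementary}
\A_K^*/\A_K\cong(\Z/p\Z)^s\quad\mbox{with }s\leq n/2.
\end{equation}

\begin{proofof}{genus}
Let $S$ consist of $\infty$ and the primes dividing $2n\det\Lambda$. Let $K_\infty$ be the real algebra whose trace form is $\Lambda\otimes\R$. Outside $S$ the lattice $\Lambda$ is unimodular, so Hilbert reciprocity for $\Lambda\otimes\Q$ is condition (b) of Theorem~\ref{main}, with $d=\det\Lambda$. Let $K$ be a field given by that theorem. For $p\in S$ we have $\A_K\otimes\Z_p\cong\Lambda_p$ by construction. For $p\notin S$, both lattices are unimodular of the same determinant, so they are again isometric.

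By (\ref{elementary}), each $\Lambda_p$ has a unimodular Jordan component of rank at least $3$. So the spinor norms of its rotations include all units \cite[92:5, 93:20]{OM}, and the genus consists of one spinor genus. If $\Lambda$ is indefinite, this is a single class by Eichler's theorem \cite[104:5]{OM}.
\end{proofof}

\begin{proofof}{explicit}
The conditions are necessary by (\ref{elementary}). For sufficiency we must construct the algebras $K_p$.

For odd $p$, the lattice $\Lambda_p$ is the sum of a unimodular lattice and a $p$-modular lattice of rank $s\leq n/2$. It is determined by $s$ and the two determinants. Take $K_p=E[\sqrt{p\alpha}\,]\times E'$, where $E$ and $E'$ are unramified of degrees $s$ and $n-2s$, and $\alpha\in E$ is a unit. One of $E,E'$ has degree at least $2$, so we can choose them to give the unimodular component either determinant. Then we choose $\alpha$ to give the $p$-modular component the right determinant.

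At $p=2$ the lattice is unimodular. The fields $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt3)$ give the two even unimodular lattices of rank two, of determinants $-1$ and $3$. Every even unimodular $\Z_2$-lattice is a sum of these.

An odd unimodular $\Z_2$-lattice is determined by its rank, its determinant modulo $8$, and its oddity, which is the norm of a characteristic vector modulo $8$. Write the oddity as $n-2j$ with $0\leq j\leq3$; then the determinant is $(-1)^j$ modulo $4$. The algebra $\Q_2(\sqrt{-1})^j\times\Q_2^{n-2j}$ gives an odd lattice with this oddity, because $n\geq7$. To multiply its determinant by $5$ without changing the oddity, replace one factor $\Q_2(\sqrt{-1})$ by $\Q_2(\sqrt3)$, or replace $\Q_2^2$ by $\Q_2(\sqrt5)$.
\end{proofof}

\subsection{The classes in a definite genus}

Let $(\Lambda,u)$ be as in Theorem~\ref{definite}. The proof of Theorem~\ref{genus} gives a totally real field $K_0$, with Galois group containing $A_n$, such that $(\A_{K_0},1)$ and $(\Lambda,u)$ are isometric over every $\Z_p$. Indeed, for $p\notin S$ the marked vectors have the same unit norm $n$, so they split off.

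Put $V=K_0$, $e=1$ and $\Lambda_0=\A_{K_0}$. Fix a good pencil in which $X_0$ is multiplication by a generator of $K_0$. All its fibers over $\Q$ are totally real, because $V$ is positive definite. Its geometric monodromy group is generated by three-cycles and is normalized by $A_n$, so it equals $A_n$.

Let $W=e^\perp$ and $G=\SO(W)$, and let $U_p\subset G(\Q_p)$ be the stabilizer of $\Lambda_{0,p}$. We first construct rational curves in $G$ that degenerate in the same way as the pencil.

\begin{lemma}\label{loops}
For each irreducible factor $P$ of $R$, there is an element $\gamma_P(x)\in G(\Q(x))$ with $\gamma_P(\infty)=1$, regular away from the roots of $P$, such that $\mu_b(x-b)^{-1}\gamma_P(x)$ is regular at each root $b$ of $P$. The curves $\gamma_P$ together generate $G$ as an algebraic group.
\end{lemma}

\begin{proof}
Modify the trivial bundle $W\otimes\O$ on $\P^1_\Q$ at the closed point $P$, replacing its completed stalk by the image of that stalk under $\mu_b(x-b)$. The new bundle is self-dual. As in Harder's theorem, it is trivial: otherwise it would have a summand $\O(j)$ with $j>0$, which would be isotropic, whereas $W\otimes\Q(x)$ is anisotropic. So evaluation at $\infty$ is an isometry from its global sections onto $W$. The inverse of this isometry is $\gamma_P$.

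Let $H\subset G$ be the algebraic group generated by the $\gamma_P$. Let $\Pi\in W^{\otimes4}$ be the tensor that describes the orthogonal projection of ${\rm Lie}\,G=\wedge^2W$ onto ${\rm Lie}\,H$. It is fixed by $H$. Hence $\mu_b(s)^{-1}\Pi$ is regular at $s=0$ for each root $b$ of $R$.

Let $C$ be the Galois closure of the cover $f=0$ over $\C$. The idempotents $e_1,\dots,e_n$ of the algebra generated by $X_t$ are rational maps from $C$ to $V\otimes\C$. They are regular away from the roots of $R$, including above $\infty$ by Lemma~\ref{perturb}. Above a root $b$, take the local parameter $\rho=(t-b)^{1/3}$. The proof of Proposition~\ref{fibers}(c), with $\rho$ in place of $\pi^j$, shows that the $e_i$ form an orthonormal basis of $\mu_b(\rho)(V\otimes\C[[\rho]])$. The tensor $\Pi$ lies in the fourth tensor power of this lattice.

Thus the coordinates of $\Pi$ in the basis $e_1,\dots,e_n$ are regular on all of $C$, and so are constant. It follows that $\Pi$ is invariant under the monodromy group $A_n$, acting by permutation of the idempotents at $t=0$. So ${\rm Lie}\,H$ is an $A_n$-stable subspace of $\wedge^2W$. It is nonzero because the $\gamma_P$ are not constant. For $n\geq6$, the second exterior power of the standard representation of $A_n$ is irreducible. Hence $H=G$.
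\end{proof}

Let $\Sigma$ be a finite set of primes as in Proposition~\ref{fibers} for the lattice $\Lambda_0$. Enlarge it to contain the primes up to $\deg R$, and enough primes for their Frobenius elements in $K_0$ to give all even cycle types. By Lemma~\ref{loops}, we may also assume the following for all $p\notin\Sigma$ and all $x\in\Q_p$ with $P(x)\neq0$:
\begin{equation}\label{spec}
\gamma_P(x)\Lambda_{0,p}=\begin{cases}\mu_b(p^j)\Lambda_{0,p}&\mbox{if $v_p(x-b)=j>0$ for a root $b\in\Q_p$ of $P$,}\\ \Lambda_{0,p}&\mbox{otherwise.}\end{cases}
\end{equation}
Call a lattice $\Lambda_1\subset V$ \emph{accessible} if, at each prime $p$ where it differs from $\Lambda_0$, we have $p\notin\Sigma$ and $\Lambda_{1,p}=\mu_b(p^j)\Lambda_{0,p}$ for some $j>0$ and some root $b\in\Q_p$ of $R$.

\begin{lemma}\label{accessible}
If $\Lambda_1$ is accessible, then $(\Lambda_1,e)$ satisfies both conclusions of Theorem~$\ref{definite}$.
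\end{lemma}

\begin{proof}
Let $p\in\Sigma$. For $t$ near $0$ in $\Q_p$, the polynomial $f(x,t)$ has a root $a_t\in K_0\otimes\Q_p$ near the chosen generator. The algebra isomorphism $\phi(a_t)\mapsto\phi(X_t)e$ tends to the identity of $V\otimes\Q_p$ as $t\to0$. So $\A_{\Q_p[X_t]}=\Lambda_{0,p}$ for $t$ near $0$.

Let $\Sigma_1$ be the set of primes where $\Lambda_1$ and $\Lambda_0$ differ. Choose $t\in\Z$ near $0$ at the primes of $\Sigma$, and with $v_p(t-b)=3j$ at each $p\in\Sigma_1$, for the relevant $b$ and $j$. Then $K=\Q[X_t]$ is a totally real field whose Galois group contains $A_n$. Let $\O$ be the order of $K$ that is maximal at the primes of $\Sigma\cup\Sigma_1$ and equals $\Z_p[X_t]$ elsewhere. By Proposition~\ref{fibers}, $\Lambda_1$ is locally a principal $\O$-ideal. It agrees with $\A_K$ at the primes of $\Sigma\cup\Sigma_1$, and it is self-dual at all other primes. If $\Lambda_1$ is unimodular, then $\Lambda_1=\Lambda_1^*=\Lambda_1^{-1}\O^*$, and so $\Lambda_1^2=\O^*$. In general the same computation gives $\Lambda_1^2=\mathfrak r\,\O^*$, where $\mathfrak r$ is the product of the primes of $K$ with odd different exponent; see Remark~\ref{convention}.

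We obtain infinitely many fields by also requiring $v_p(R(t))=1$ at an arbitrarily large prime $p$, which then ramifies in $K$.

All these conditions hold on an arithmetic progression of values of $t$. The order $\O$ is maximal if $p^2\nmid R(t)$ for all $p\notin\Sigma\cup\Sigma_1$, and no such prime gives a local obstruction. Granville \cite{Gr} proved that, under the $abc$ conjecture, a polynomial without repeated roots takes a positive proportion of values that are squarefree apart from a fixed divisor. This gives (b).
\end{proof}

\begin{remark}\label{convention}
{\em If $\Lambda$ is not unimodular, then the different of $K$ is not a square. In that case the equation $\mathfrak a^2=\O^*$ in Theorem~\ref{definite}(a) is meant at the primes not dividing $\det\Lambda$. At the primes dividing $\det\Lambda$, the order $\O$ is maximal and $\mathfrak a$ agrees with $\A_K$, the rounded square root.}
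\end{remark}

\begin{proofof}{definite}
It remains to find an accessible lattice $\Lambda_1$ with $(\Lambda_1,e)\cong(\Lambda,u)$. Fix a prime $p_0\notin\Sigma$ such that $R$ has a root $b_0\in\Q_{p_0}$. Let $G^+\subset G(\Q_{p_0})$ be the kernel of the spinor norm.

\vspace{.1in}\noindent{\bf Step 1: reduction to one prime.}
By (\ref{elementary}) and our hypothesis on the rank, each $\Lambda_{0,p}$ has a unimodular Jordan component of rank at least $7$. So it splits off two hyperbolic planes (for $p=2$, see \cite[93:18]{OM}). Identify their sum with $M_2(\Z_p)$, equipped with the determinant. By the theory of elementary divisors, we may assume that the component of $e$ in it is a diagonal matrix. Then $e$ is orthogonal to a hyperbolic summand. Hence the stabilizer of $(\Lambda_{0,p},e)$ contains a reflection, and rotations with every unit spinor norm.

Strong approximation for the spin group \cite[104:4]{OM} now gives an element $g\in G^+$ with the following property. If $\Lambda_0[g]$ denotes the lattice that equals $g\Lambda_{0,p_0}$ at $p_0$ and $\Lambda_0$ elsewhere, then $(\Lambda_0[g],e)\cong(\Lambda,u)$.

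\vspace{.1in}\noindent{\bf Step 2: mixing.}
Let $\Gamma\subset U_{p_0}$ be the closure of the set of finite products of elements $\gamma_P(x)$ with $x\in\Q_{p_0}\setminus\Z_{p_0}$. It is a closed subsemigroup of a compact group, so it is a subgroup. It is Zariski dense by Lemma~\ref{loops}. Its Lie algebra is therefore a nonzero ideal in the simple Lie algebra of $G$, and so $\Gamma$ is open.

Let $\Delta$ be the group of elements of $G(\Q)\cap G^+$ that lie in $U_p$ for all $p\neq p_0$. It is a cocompact lattice in $G^+$. The isometry class of $(\Lambda_0[h],e)$ is a locally constant function of $h\in\Delta\backslash G^+$. By the Howe--Moore theorem \cite{HM}, right translation by $G^+$ on this space is mixing. So for large even $j$, the image of the open set $(\Gamma\cap G^+)\mu_{b_0}(p_0^j)$ meets any given nonempty open set. Thus there are $j>0$ and $w\in\Gamma$ such that
\begin{equation}\label{target}
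\bigl(\Lambda_0[w^{-1}\mu_{b_0}(p_0^j)],e\bigr)\cong(\Lambda,u).
\end{equation}
This is an open condition on $w$, so we may take $w=\gamma_{P_1}(x_1)\cdots\gamma_{P_r}(x_r)$ with $x_i\in\Q_{p_0}\setminus\Z_{p_0}$.

\vspace{.1in}\noindent{\bf Step 3: making $w$ rational.}
We replace $x_r,x_{r-1},\dots,x_1$, in this order, by rational numbers. Each is chosen close enough to its old value at $p_0$ for (\ref{target}) to persist. Each is also chosen close enough to $\infty$ at the primes $p\in\Sigma$ to ensure that $\gamma_{P_i}(x_i)\in U_p$.

Once $x_i$ is chosen, let $\Sigma_i$ be the finite set of primes $p$ with $\gamma_{P_i}(x_i)\notin U_p$. When we later choose $x_l$ with $l<i$, we require it to be so close to $\infty$ at each $p\in\Sigma_i$ that $\gamma_{P_l}(x_l)$ fixes both $\Lambda_{0,p}$ and $\gamma_{P_i}(x_i)\Lambda_{0,p}$. Then the sets $\Sigma_i$ are disjoint from each other and from $\Sigma\cup\{p_0\}$, so weak approximation allows all of these choices.

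Now $w\in G(\Q)$. We have $w\Lambda_{0,p}=\gamma_{P_i}(x_i)\Lambda_{0,p}$ for $p\in\Sigma_i$, and $w\Lambda_{0,p}=\Lambda_{0,p}$ at all other primes. Let $\Lambda_1$ equal $\mu_{b_0}(p_0^j)\Lambda_{0,p_0}$ at $p_0$ and $w\Lambda_0$ elsewhere. It is accessible by (\ref{spec}), and $w^{-1}\Lambda_1$ is the lattice in (\ref{target}). Lemma~\ref{accessible} completes the proof.
\end{proofof}

\section{On even unimodular lattices}

\subsection{Vectors of norm $n$}

\begin{proposition}\label{vector}
Every positive definite even unimodular lattice of rank $n>0$ contains a primitive vector of norm $n$.
\end{proposition}

\begin{proof}
Write $n=2k$, so that $4\mid k$. Let $a_j$ be the number of vectors of norm $2j$, and let $\theta(z)=\sum a_je^{2\pi ijz}$. For $k=4$ and $k=8$, the series $\theta$ is an Eisenstein series, and $a_k>a_{k/4}$ gives the claim. So assume $k\geq12$.

We use the bound $a_j\leq2\binom{n+4j-2}{4j-1}$ of Regev and Stephens-Davidowitz \cite{RS}. It holds because the forms $\langle x,\cdot\rangle\prod_{i=1}^{2j-1}\bigl(2j\langle x,\cdot\rangle^2-i^2\langle\cdot,\cdot\rangle\bigr)$, one for each pair $\pm x$ of vectors of norm $2j$, are linearly independent. For $\eta>0$ it gives
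\begin{equation}\label{theta}
\sum_{j\geq1}a_je^{-2\pi j\eta}\leq\rho(1-\rho)^{-2k},\qquad\rho=e^{-\pi\eta/2}.
\end{equation}

Put $z=(s+i)/2\pi$ and $\eta={\rm Im}(-1/z)=2\pi/(1+s^2)$. Since $\theta(z)=z^{-k}\theta(-1/z)$, we have
\[ a_k=\frac1{2\pi}\int_{-\pi}^{\pi}z^{-k}\sum_{j\geq0}a_je^{-2\pi i(j/z+kz)}\,ds. \]
The $j$th term of the integrand has absolute value $(2\pi e)^k(\eta/2\pi)^{k/2}a_je^{-2\pi j\eta}$.

For $j\leq k/160$ we extend the integral to all real $s$. The term $j=0$ becomes
\[ \frac{(2\pi)^kk^{k-1}}{(k-1)!}\geq\frac{0.99\,(2\pi e)^k}{\sqrt{2\pi k}}. \]
A term with $j>0$ becomes $2\pi a_j(k/j)^{(k-1)/2}J_{k-1}(4\pi\sqrt{jk})$. This is nonnegative, because $4\pi\sqrt{jk}<\sqrt{k^2-1}$ and the first positive zero of $J_\nu$ exceeds $\sqrt{\nu(\nu+2)}$ \cite[\S15.3]{Wa}. We now bound everything else, in units of $(2\pi e)^k$.
\begin{itemize}
\item By (\ref{theta}) at $\eta=3$, we have $\sum_{j\leq k/160}a_j\leq1.01\cdot1.146^k$. So extending the integrals costs at most $0.35^k$.
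\item Consider the terms with $j>k/160$ in the range $2\pi/(1+\pi^2)\leq\eta\leq3$. The function $(\eta/2\pi)^{1/2}(1-\rho)^{-2}$ first decreases and then increases, and it is less than $0.853$ at both endpoints. Also $\rho<0.41$. So these terms contribute at most $0.41\cdot0.853^k$.
\item In the range $3\leq\eta\leq2\pi$, the sum over $j>k/160$ is at most $e^{-\pi k(\eta-3)/80}$ times the bound (\ref{theta}) at $3$. After multiplying by $(\eta/2\pi)^{k/2}$, this is largest at $\eta=2\pi$. So these terms contribute at most $0.01\cdot0.9^k$.
\item An imprimitive vector of norm $n$ is determined by a primitive vector of norm at most $n/4$. By (\ref{theta}) at $\eta=1$, there are at most $7.67^k$ of these, which is less than $0.45^k$ in our units.
\end{itemize}
For $k=12$ these four bounds sum to less than $0.07$, while $0.99/\sqrt{2\pi k}>0.11$. Each bound, multiplied by $\sqrt k$, is decreasing for $k\geq12$. So the number of primitive vectors of norm $n$ is positive.
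\end{proof}

\subsection{The local conditions}

\begin{proofof}{even}
Let $\Lambda$ be positive definite and even unimodular of rank $n$, and let $u\in\Lambda$ be primitive of norm $n$. Take $K_p=\Q_p^n$ for odd $p$, and $K_2=\Q_2(\sqrt{-1})^{n/2}$. For every $p$, both $\Lambda_p$ and $\A_{K_p}$ are sums of $n/2$ hyperbolic planes, and $1$ is a primitive vector of norm $n$ in $\A_{K_p}$. In such a lattice, every primitive vector lies in a hyperbolic plane whose complement is again a sum of hyperbolic planes. So primitive vectors of the same norm are equivalent, and $(\Lambda_p,u)\cong(\A_{K_p},1)$.

Thus Theorem~\ref{definite} applies. The fields that it produces have square discriminant, so their Galois group is $A_n$.
\end{proofof}

\begin{remark}
{\em The $abc$ conjecture enters only through the squarefree values of the polynomial $R$, which has degree $\lfloor(n-1)^2/2\rfloor$. It is not needed when the genus has one class. For example, Theorem~\ref{explicit} shows unconditionally that the root lattice $E_8$ is the square root of the inverse different of infinitely many totally real $A_8$-fields.}
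\end{remark}

\end{document}
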